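# ON THE W/Z MASS RATIO DERIVED FROM ARBITRARY FERMION LOOPS AND THE SIZE OF ITS RADIATIVE CORRECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract** The gauge boson mass matrix induced by one fermion loop is analysed for any number of fermions, in any representations, with arbitrary mixing and arbitrary gauge invariant masses. The symmetry breaking masses have a definite isospin. A trace sum rule cancels all logarithms of mass ratios in the correction to the W/Z mass relation. What remains is bounded by a universal constant times the sum of the squared symmetry breaking masses. The constant is the best possible one valid for all isospins. For doublet masses the correction to $\rho$ is at most $8/3$ of Veltman's value in magnitude. For chiral fermions coupled to a doublet but not to its conjugate it lies between $1$ and $4/3$ of that value, and both limits are optimal. An explicit decoupling inequality is also derived.

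## 1. Introduction

A fermion loop gives mass to every gauge boson whose symmetry is broken by the fermion masses. Lodder [1] computed this effect for a massive top and a massless bottom quark, starting from the unmixed fields. He obtained electro-weak mixing, and $m_W^2/m_Z^2=\cos^2\theta_w$ up to a term of order $g^2m_t^2/m_W^2$. The mechanism goes back to [2,3] and underlies top condensation [4]. It has been extended to momentum dependent masses of doublets and singlets [5,6].

The correction to the mass ratio was found by Veltman for one doublet [7]. Einhorn, Jones and Veltman treated arbitrary representations, worked out examples and made a conjecture about the sign [8]. Majorana masses can make the correction negative [9], and vector-like quarks bring in logarithms of large mass ratios [10]. The closest work to ours is that of Albergaria, Jurčiukonis and Lavoura [11]. They give the correction for arbitrarily mixed Dirac fermions in any representations, and the condition for it to be finite. Their formula is a difference of sums whose terms grow with the masses and the isospins, so it does not show how large the result can be. We know of no bound valid in this generality.

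In this paper such a bound is derived. Let the symmetry breaking masses have isospin $I$ and hypercharge $\pm Y$, and let $s^2$ be the sum of their squares ($s^2=3m_t^2$ for the top quark). Then

$$\rho:=\frac{m_W^2}{m_Z^2\cos^2\theta_w}=\rho_0\left(1+\delta\,\frac{s^2}{8\pi^2v^2}\right),\qquad |\delta|\le\frac43 .\tag{1}$$

Here $\rho_0=(I(I+1)-Y^2)/2Y^2$ is the familiar tree level value, and $m_Z^2=(g^2+g'^2)Y^2v^2$. For doublets $\rho_0=1$ and $v=246$ GeV. Veltman's value is $\delta=\frac12$.

The inequality holds for every fermion spectrum. It is proved in sections 3 to 6, refined in sections 7 and 8, and shown to be optimal in section 9. All results concern one fermion loop with constant masses, at zero boson momentum, as in the fermionic calculation of [1].

## 2. The Lagrangian

All fermions are collected in a finite column $\psi$ of left-handed Weyl fields, with Hermitian generators $t_1,t_2,t_3,t_Y$:

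$$\mathcal L=-\tfrac14W^a_{\mu\nu}W^{a\mu\nu}-\tfrac14B_{\mu\nu}B^{\mu\nu}+i\psi^\dagger\bar\sigma^\mu(\partial_\mu+igW^a_\mu t_a+ig'B_\mu t_Y)\psi-\tfrac12(\psi^TM\psi+\text{h.c.}).\tag{2}$$

The complex symmetric matrix $M$ covers both Dirac and Majorana masses. We regard it as the unitary gauge value of a covariantly transforming field, without a kinetic term of its own.

We shall work with the doubled Hermitian matrices

$$\mathcal M=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix},\qquad T=\begin{pmatrix}t&0\\0&-t^T\end{pmatrix},\qquad Q=T_3+T_Y .\tag{3}$$

Write $M=M_0+M_1$, and likewise $\mathcal M=\mathcal M_0+\mathcal M_1$. The invariant part $\mathcal M_0$ commutes with all generators and is otherwise arbitrary. The symmetry breaking part $\mathcal M_1\ne0$ satisfies

$$[Q,\mathcal M_1]=0,\qquad\sum_{a=1}^3[T_a,[T_a,\mathcal M_1]]=I(I+1)\mathcal M_1,\qquad[T_3,[T_3,\mathcal M_1]]=Y^2\mathcal M_1,\tag{4}$$

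with $0<Y\le I$. Yukawa couplings to any number of Higgs doublets, in a charge conserving vacuum, give $I=Y=\frac12$.

We use the norm $\|F\|^2=\operatorname{Tr}F^\dagger F$. The maps $F\mapsto[T,F]$ are self-adjoint for the corresponding scalar product, so $\operatorname{Tr}\mathcal M_0\mathcal M_1=0$. The size of the breaking is

$$s^2=\tfrac12\|M_1\|^2=\tfrac14\operatorname{Tr}\mathcal M\mathcal M_1 .\tag{5}$$

A Dirac mass $m$ contributes $m^2$ for each colour.

## 3. The fermion loop

A constant gauge field $\mathcal A_\mu T$ acquires a term $\frac12\Pi(T)\mathcal A_\mu\mathcal A^\mu$ in the effective Lagrangian.

By a unitary change of fields we take $M=\operatorname{diag}(m_i)$, with $m_i\ge0$. The vertex of the corresponding Majorana fields is $\gamma^\mu(i\operatorname{Im}t-\gamma_5\operatorname{Re}t)$. The eigenvalues $\lambda_i$ of $\mathcal M$ are the numbers $\pm m_i$, with eigenvectors $(e_i,\pm e_i)/\sqrt2$. In that basis $T$ has elements $i\operatorname{Im}t$ between equal signs and $\operatorname{Re}t$ between opposite signs. The vector and axial loops therefore combine into one sum. After the Dirac trace and the angular average one has

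$$-\frac1{16\pi^2}\sum_{ij}|T_{ij}|^2\int_0^{\Lambda^2}\!u\,du\;E(\lambda_i,\lambda_j),\qquad E(x,y)=\frac{u/2+xy}{(u+x^2)(u+y^2)},\tag{6}$$

where $u$ is the squared Euclidean momentum. Terms that vanish as $\Lambda\to\infty$ are dropped throughout.

We split off $\frac12E(x,x)+\frac12E(y,y)$ from $E(x,y)$. Since $uE(x,x)$ is the $u$-derivative of $\frac12u^2/(u+x^2)$, this part gives the surface term

$$-\frac1{32\pi^2}\operatorname{Tr}\,T^2(\Lambda^2-\mathcal M^2).\tag{7}$$

It is local and violates the Ward identity, so it is removed. In dimensional regularization it is absent from the start. The rest is a sum of squares:

$$32\pi^2\,\Pi(T)=\int_0^{\Lambda^2}\!u\,du\left(\|[T,U]\|^2+\tfrac12\|[T,V]\|^2\right),\qquad U=\frac{\mathcal M}{u+\mathcal M^2},\quad V=\frac{\sqrt u}{u+\mathcal M^2}.\tag{8}$$

This is the standard one-loop result in matrix form.

Note: For the top quark and $T=Q$, the finite part of (7) is $\frac{16}9\cdot3m_t^2/32\pi^2$. Multiplied by $e^2$, this is the photon mass term in eq. (10) of [1]. With (7) removed, no relation between fermion and boson masses is needed to cancel it.

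## 4. The trace sum rule

Put $X=i[T,\mathcal M]$, so that $|X_{ij}|^2=(\lambda_i-\lambda_j)^2|T_{ij}|^2$. Only pairs with $x=\lambda_i\ne y=\lambda_j$ contribute. The coefficient of $|X_{ij}|^2$ in the bracket of (8) is the left side of the identity

$$\frac{(u-xy)^2+\frac12u(x+y)^2}{(u+x^2)^2(u+y^2)^2}=\frac1{x-y}\left[\frac x{(u+x^2)^2}-\frac y{(u+y^2)^2}\right]+\frac{(x+y)^2(u/2+xy)}{(u+x^2)^2(u+y^2)^2}.\tag{9}$$

To verify it, observe that over the common denominator the first term on the right has numerator $u^2-2uxy-xy(x^2+xy+y^2)$.

Integration with $u\,du$ turns (9) into $\dfrac{f(x)-f(y)}{x-y}+h(x,y)$, where

$$f(x)=x(C-\log x^2),\qquad h(x,y)=(x+y)^2\int_0^\infty\frac{u\,(u/2+xy)\,du}{(u+x^2)^2(u+y^2)^2},\tag{10}$$

with $C=\log\Lambda^2-1$ and $f(0)=0$. It is shown in the appendix that $0\le h\le\frac43$. The divergence and all large logarithms are thus contained in $f$.

For any function $f$, evaluation of the trace in the eigenbasis of $\mathcal M$ gives the sum rule

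$$\sum_{ij}|X_{ij}|^2\,\frac{f(\lambda_i)-f(\lambda_j)}{\lambda_i-\lambda_j}=\operatorname{Tr}\,[f(\mathcal M),T]\,[T,\mathcal M]=\operatorname{Tr}f(\mathcal M)\,[T,[T,\mathcal M]].\tag{11}$$

This is a case of the usual divided difference formula for matrix functions [12]. It is useful here because the double commutator is fixed by group theory. We obtain

$$\begin{gathered}32\pi^2\,\Pi(T)=\operatorname{Tr}f(\mathcal M)[T,[T,\mathcal M]]+R(T),\\ R(T)=\sum_{ij}|X_{ij}|^2h(\lambda_i,\lambda_j),\qquad0\le R(T)\le\tfrac43\|X\|^2 .\end{gathered}\tag{12}$$

Note: Assumption (4) has not been used yet. Equation (12) holds for any gauge group and any mass matrix.

## 5. Charged and neutral gauge bosons

The charge $Q$ commutes with $\mathcal M$ and rotates $T_1$ into $T_2$. Each quadratic form in (12) is therefore equal on $T_1$ and $T_2$. None of them mixes $T_1$ with $T_2$, or either of these with the neutral generators.

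We may thus average over $T_1$ and $T_2$. By (4) the double commutator becomes $k_W\mathcal M_1$, with $k_W=\frac12(I(I+1)-Y^2)$. Taking $f(x)=x$ in (11) gives $\|X\|^2=4k_Ws^2$. With $f$ as in (10), define

$$S=\tfrac14\operatorname{Tr}f(\mathcal M)\mathcal M_1,\qquad r_W=\frac{R(T_1)}{4k_Ws^2}.$$

The charged boson mass is then

$$m_W^2=g^2\,\Pi(T_1)=\frac{g^2k_W}{8\pi^2}\,(S+r_Ws^2),\qquad0\le r_W\le\tfrac43 .\tag{13}$$

The neutral fields couple to $(gW^3-g'B)T_3+g'BQ$. By (12), $\Pi(T)$ depends on $T$ only through $[T,\mathcal M]$, so the term with $Q$ drops out. In the basis $(B,W^3)$ the squared mass matrix is

$$\Pi(T_3)\begin{pmatrix}g'^2&-gg'\\-gg'&g^2\end{pmatrix}.\tag{14}$$

The double commutator is now $k_Z\mathcal M_1$, with $k_Z=Y^2$. With $r_Z=R(T_3)/4k_Zs^2$ one finds

$$\Pi(T_3)=\frac{k_Z}{8\pi^2}\,(S+r_Zs^2),\qquad0\le r_Z\le\tfrac43 .\tag{15}$$

The same quantity $S$ appears in (13) and (15).

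## 6. Electro-weak mixing

The rotation with $\tan\theta_w=g'/g$ diagonalizes (14) exactly. The photon is massless, and $m_Z^2=(g^2+g'^2)k_Zv^2$ with $v^2=(S+r_Zs^2)/8\pi^2$. We assume $v^2>0$. Since $k_W/k_Z=\rho_0$, division gives

$$\frac\rho{\rho_0}=\frac{S+r_Ws^2}{S+r_Zs^2}=1+\delta\,\frac{s^2}{8\pi^2v^2},\qquad\delta=r_W-r_Z,\qquad|\delta|\le\frac43 .\tag{16}$$

This proves (1). The number $\delta$ is independent of $C$.

For the top quark with a massless bottom, $r_W=h(m_t,0)=\frac12$ and $r_Z=h(m_t,-m_t)=0$. One recovers $\rho-1=3m_t^2/16\pi^2v^2$ [7].

If the boson masses come entirely from the loop, $s^2$ can be eliminated as well. Let $m_{\max}$ be the largest fermion mass, and put $\ell=\log(\Lambda^2/m_{\max}^2)-3$. Then $f'(x)\ge\ell$ for $0<|x|\le m_{\max}$, so every divided difference in (11) is at least $\ell$. Taking $T=T_3$ gives $S\ge\ell s^2$. For $\ell>0$ it follows that

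$$\left(1+\frac4{3\ell}\right)^{-1}\le\frac\rho{\rho_0}\le1+\frac4{3\ell}.\tag{17}$$

The induced mass ratio therefore tends to its tree level value uniformly in the fermion content.

Note: Elementary scalars with the quantum numbers (4) only add a constant to $S$ at tree level. Equation (16) then gives the fermionic one-loop oblique correction, with $v$ the physical value.

## 7. Doublet masses

For $I=Y=\frac12$ more can be said. Now $4k_W=4k_Z=1$, so $\delta s^2=R(T_1)-R(T_3)$.

The generators act on symmetric matrices by $D_tM=-(t^TM+Mt)$. Split $M_1=M_++M_-$, with $D_3M_\pm=\pm\frac12M_\pm$. One part contains the couplings of $\psi\psi$ to the doublet, and the other those to its conjugate. The matrices $M_+$, $M_-$ and $M_0$ are mutually orthogonal. Put

$$s_\pm^2=\tfrac12\|M_\pm\|^2,\qquad s_0^2=\tfrac12\|M_0\|^2,\qquad s^2=s_+^2+s_-^2 .$$

The lower left block of $X$ is the symmetric matrix $N=iD_tM$. In the eigenbasis of section 3, $X$ has elements $\pm\operatorname{Re}N_{ij}$ between equal signs and $\pm i\operatorname{Im}N_{ij}$ between opposite signs. Hence

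$$\begin{aligned}R&=2\sum_{ij}\left[h(m_i,m_j)(\operatorname{Re}N_{ij})^2+h(m_i,-m_j)(\operatorname{Im}N_{ij})^2\right]\\&=2\sum_{ij}\left[h^e_{ij}|N_{ij}|^2+h^o_{ij}\operatorname{Re}(N_{ij}^2)\right],\end{aligned}\tag{18}$$

with $h^{e,o}_{ij}=\frac12\big(h(m_i,m_j)\pm h(m_i,-m_j)\big)$. The appendix shows that $\frac12\le h^e\le\frac23$ and $|h^o|\le h^e$.

For the charged bosons take $t=t_1\cos\alpha+t_2\sin\alpha$. Then

$$N=\tfrac i2\left(e^{i\alpha}P+e^{-i\alpha}P'\right),\qquad P=(D_1-iD_2)M_+,\quad P'=(D_1+iD_2)M_- .$$

For isospin $\frac12$ one has $\|P\|=\|M_+\|$ and $\|P'\|=\|M_-\|$. Since $R$ does not depend on $\alpha$, we average over it:

$$R(T_1)=\tfrac12\sum_{ij}\left[h^e_{ij}\left(|P_{ij}|^2+|P'_{ij}|^2\right)-2h^o_{ij}\operatorname{Re}(P_{ij}P'_{ij})\right].$$

Each bracket lies between $\frac12(|P_{ij}|-|P'_{ij}|)^2$ and $\frac23(|P_{ij}|+|P'_{ij}|)^2$. The triangle inequality gives

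$$\tfrac12(s_+-s_-)^2\le R(T_1)\le\tfrac23(s_++s_-)^2 .\tag{19}$$

For the neutral boson $N=\frac i2(M_+-M_-)$. The matrix $iM$ is diagonal and imaginary, and $h(m,-m)=0$ for $m>0$. We may therefore replace $N$ by $N-\frac i2\kappa M$ in (18), for any real $\kappa$, without changing $R$. From $h\le\frac43$ we get

$$R(T_3)\le\tfrac43\left[(1-\kappa)^2s_+^2+(1+\kappa)^2s_-^2+\kappa^2s_0^2\right].\tag{20}$$

Minimizing over $\kappa$ and using (19), one obtains

$$\frac12(s_+-s_-)^2-\frac43\left[s^2-\frac{(s_+^2-s_-^2)^2}{s^2+s_0^2}\right]\;\le\;\delta s^2\;\le\;\frac23(s_++s_-)^2 .\tag{21}$$

If only one of $M_\pm$ is present, then $\delta\le\frac23$ for arbitrary invariant masses. If in addition $M_0=0$, the square bracket vanishes and

$$\tfrac12\le\delta\le\tfrac23 .\tag{22}$$

The model of [1] belongs to this last class and attains the lower limit. No choice of representations or mixing within the class gives a smaller correction at fixed $s^2$.

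For $M_0=0$ with both couplings present, the left side of (21) is $\frac12(s_+-s_-)^2-\frac{16}3s_+^2s_-^2/s^2$. The correction is then positive whenever one of $s_\pm$ is at least $4.2$ times the other.

## 8. Heavy fermions

Fermions with large invariant masses are known to decouple [13]. This too can be made into an inequality, for any $I$ and $Y$.

Let $\mu>0$ be a lower bound for the singular values of both $M$ and $M_0$. Define the self-adjoint map

$$\Box F=\frac{[T_1,[T_1,F]]+[T_2,[T_2,F]]}{2k_W}-\frac{[T_3,[T_3,F]]}{k_Z}.$$

Equations (8), (13) and (15) give

$$4s^2\delta=\int_0^\infty u\,du\left(\operatorname{Tr}U\Box U+\tfrac12\operatorname{Tr}V\Box V\right).\tag{23}$$

Put $G=U+iV=(\mathcal M-i\sqrt u)^{-1}$ and $G_0=(\mathcal M_0-i\sqrt u)^{-1}$. The matrix $G_0$ commutes with the generators. By (4), $\Box$ annihilates $G_0$, $G_0\mathcal M_1G_0$ and their adjoints. We may thus replace $U$ and $V$ in (23) by the Hermitian matrices $U'$ and $V'$ defined by

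$$G'=U'+iV'=G-G_0+G_0\mathcal M_1G_0 .$$

The bracket in (23) is then a difference of two non-negative terms, one charged and one neutral. Neither exceeds the largest of the numbers $\|[T_a,G']\|^2/k_a$, where $k_1=k_2=k_W$ and $k_3=k_Z$. Now

$$i[T,G']=G_0XG_0-GXG=(G_0-G)XG_0+GX(G_0-G),\qquad G_0-G=G\mathcal M_1G_0 .$$

Both resolvents have operator norm at most $(u+\mu^2)^{-1/2}$. If $\bar m$ is the largest singular value of $M_1$, it follows that

$$\frac{\|[T_a,G']\|^2}{k_a}\le\frac{4\bar m^2}{(u+\mu^2)^3}\cdot4s^2 .$$

With $\int_0^\infty u\,du\,(u+\mu^2)^{-3}=1/2\mu^2$ the result is

$$|\delta|\le\frac{2\bar m^2}{\mu^2}.\tag{24}$$

No expansion in $\bar m/\mu$ has been made.

## 9. Optimality of the constants

We now construct fermion sectors that approach the limits in (16) and the upper limit in (22).

Let $w(z_1,z_2)$ be a homogeneous harmonic polynomial of degree $2I$ in $z$ and $\bar z$, restricted to the unit sphere in $\mathbb C^2$. In each term the degrees in $z$ and $\bar z$ are to differ by $\pm1$. We regard $w$ as a function of $\gamma\in U(2)$ through $z=\gamma\,(0,1)^T$.

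The gauge group acts on $L^2(U(2))$ by right translation, with $t_a=\sigma_a/2$ and $t_Y=\frac12$ in the defining representation. Multiplication by $w$ conserves charge, and it has isospin $I$ and $Y=\frac12$. The commutators $i[t_a,w]$ are multiplications by half the derivatives of $w$ along an orthonormal frame on the sphere. The third frame vector is tangent to the circle $e^{i\varphi}z$.

Let $\mathcal P_J$ project on the multiplets whose isospin and absolute hypercharge are at most $J$. Take left- and right-handed fermions in the range of $\mathcal P_J$, with Dirac mass matrix $\mathcal P_Jw\mathcal P_J$. This is a finite, anomaly free sector satisfying (4), with $M_0=0$. Apart from a complex conjugate copy, its matrices $\mathcal M$ and $X$ are the projections of

$$\begin{pmatrix}0&\bar w\\w&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&\partial\bar w\\\partial w&0\end{pmatrix}.$$

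The limit $J\to\infty$ follows by the standard argument for Szegő's theorem [14]. Consider the measure with weights $|X_{ij}|^2/\operatorname{Tr}\mathcal P_J$ at the points $(\lambda_i,\lambda_j)$. Its moments are $\operatorname{Tr}(\mathcal M^pX\mathcal M^qX)/\operatorname{Tr}\mathcal P_J$.

Each factor in a moment is uniformly bounded, and changes isospin and hypercharge by a bounded amount. The inner projectors can therefore be dropped on all but a fraction $O(1/J)$ of the states. The kernel of $\mathcal P_J$ is constant on the diagonal, so the remaining trace is an average over the sphere. The moments thus converge to those of the same measure formed from the $2\times2$ matrices and averaged over the sphere. The supports are uniformly bounded, so the measures converge weakly.

The function $h$ is bounded, and continuous except at the origin. The origin has zero limiting measure, because $w\neq0$ almost everywhere. Hence the averages of $h$ converge.

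The $2\times2$ mass matrix has eigenvalues $\pm|w|$, and in its eigenbasis $X$ has diagonal elements $\pm\partial|w|$. Since $h(x,x)=\frac43$ and $h(x,-x)=0$, the limiting values are

$$r_Z=\frac43\,\frac{\langle(\partial_\varphi|w|)^2\rangle}{\langle|\partial_\varphi w|^2\rangle},\qquad r_W=\frac43\,\frac{\langle\,|\nabla|w||^2-(\partial_\varphi|w|)^2\rangle}{\langle\,|\nabla w|^2-|\partial_\varphi w|^2\rangle},\tag{25}$$

where the brackets denote averages over the sphere.

Use coordinates $z_1=\cos\beta\,e^{i(\varphi+\chi)}$, $z_2=\sin\beta\,e^{i(\varphi-\chi)}$. Both $\partial_\varphi$ and $\partial_\chi$ are unit vectors. For $\nu=2I=2n+1$ choose

$$w_+=z_1^{n+1}\bar z_2^{\,n}+z_2^{n+1}\bar z_1^{\,n},\qquad w_-=z_1^{n+1}\bar z_2^{\,n}+z_1^n\bar z_2^{\,n+1}.\tag{26}$$

Both have the form

$$(\cos\beta\sin\beta)^n\,e^{i\eta}\left(\cos\beta\,e^{i\zeta}+\sin\beta\,e^{-i\zeta}\right),$$

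with $(\eta,\zeta)=(\varphi,\nu\chi)$ for $w_+$ and $(\eta,\zeta)=(\nu\chi,\varphi)$ for $w_-$.

Normalize to $\langle|w|^2\rangle=1$. Then $\langle|\nabla w|^2\rangle=\nu(\nu+2)$ and $\langle|\partial_\varphi w|^2\rangle=1$. By (A4), $\langle(\partial_\zeta|w|)^2\rangle=1-\epsilon_n$, where $\epsilon_n$ is the mean of $|\cos2\beta|$ with weight $\sin^{2n}2\beta$. On the sphere $\cos2\beta$ is uniformly distributed, so $\epsilon_0=\frac12$ and $\epsilon_n\to0$.

For $w_+$ the modulus does not depend on $\varphi$, and $|\nabla|w||\ge|\partial_\chi|w||$. For $w_-$ the phase has derivative $\nu$ along $\partial_\chi$, so $|\nabla|w||^2\le|\nabla w|^2-\nu^2|w|^2$. Substitution in (25) gives

$$\begin{aligned}w_+:&\quad r_Z=0,&r_W&\ge\frac43\,\frac{\nu^2(1-\epsilon_n)}{\nu^2+2\nu-1},\\ w_-:&\quad r_Z=\frac43(1-\epsilon_n),&r_W&\le\frac43\,\frac{2\nu}{\nu^2+2\nu-1}.\end{aligned}\tag{27}$$

As $n\to\infty$ one finds $\delta\to\pm\frac43$. Neither limit in (16) can be improved by a constant independent of $I$.

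The doublet case is $n=0$. Each of $w_\pm$ then becomes $\sqrt2\,z_1$ after an orthogonal transformation of $\mathbb R^4$, so $\langle|\nabla|w||^2\rangle=2\langle\sin^2\beta\rangle=1$.

For $w_+=z_1+z_2$, equation (25) gives $(r_W,r_Z)=(\frac23,0)$. Only one of $M_\pm$ is present, so the upper limit in (22) is optimal.

For $w_-=z_1+\bar z_2$ it gives $(r_W,r_Z)=(\frac13,\frac23)$, so $\delta\to-\frac13$. Doublet masses alone can thus lower $\rho$, without Majorana or invariant masses.

Note: For unrestricted doublet sectors the supremum of $\delta$ lies in $[\frac23,\frac43]$ and the infimum in $[-\frac43,-\frac13]$. We have not determined their exact values.

## 10. Radiative corrections and the Higgs boson

Suppose the masses come from one Higgs doublet. Then $\operatorname{Tr}y^\dagger y=2s^2/v^2$ is the sum of the squared Yukawa couplings, equal to $3y_t^2$ for the top quark. Equations (16) and (24) become

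$$|\Delta\rho|\le\frac{\operatorname{Tr}y^\dagger y}{16\pi^2}\,\min\left(\frac43,\frac{2\bar m^2}{\mu^2}\right).\tag{28}$$

This applies separately to each set of fermions that does not mix with the others. Such a set can shift $\rho$ by $10^{-3}$ only if $\operatorname{Tr}y^\dagger y>0.11$. Neither large isospins nor hierarchical masses can weaken this requirement. In particular, the logarithms found for vector-like quarks [10] never take the correction beyond (28).

Without an elementary scalar, (17) applies. For doublet masses, $\Lambda=10^{19}$ GeV and $m_{\max}\le1$ TeV, it fixes the induced $\rho$ to within $1.9\%$ of unity for every fermion content.

None of this is evidence against the Higgs boson, which has since been observed [15]. The quantity $S$ enters the boson masses exactly as a scalar kinetic term does, as is familiar from top condensation [4]. The mass relation (16) is the same whether that term is elementary or induced.

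## 11. Conclusions

Electro-weak mixing and the W/Z mass ratio follow from the loop of any fermion sector whose symmetry breaking masses satisfy (4). The error term has the universal bound $|\delta|\le\frac43$, which is optimal when all isospins are admitted.

For doublet masses the finer inequality (21) holds. In the class containing the model of [1] it gives the optimal range $\frac12\le\delta\le\frac23$. Heavy fermions decouple at least as fast as (24).

Bosonic loops and higher orders have not been treated, and the best constants for unrestricted doublet sectors remain open.

## Appendix

From (10), $h(x,y)=h(y,x)=h(-x,-y)$, and $h(x,0)=\frac12$ and $h(x,-x)=0$ for $x\ne0$. We set $h(0,0)=\frac12$, a value that does not affect $R(T)$.

For $xy\ne0$ put $\sigma=\operatorname{sign}(xy)$ and $b=(x^2+y^2)/2|xy|\ge1$. Substitute $u=|xy|e^\tau$, write $c=\cosh\tau$, and symmetrize in $\tau$:

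$$h=\frac{b+\sigma}4\int_{-\infty}^\infty\frac{c+2\sigma}{(c+b)^2}\,d\tau .\tag{A1}$$

We use the following integrals over the real line:

$$\int\frac{d\tau}{c+1}=2,\qquad\int\frac{d\tau}{(c+1)^2}=\frac23,\qquad\int\frac{bc+1}{(c+b)^2}\,d\tau=2 .\tag{A2}$$

The last integrand is the derivative of $\sinh\tau/(c+b)$.

For $\sigma=1$, $h$ is evidently positive, and $h(x,x)=\frac43$. For $\sigma=-1$, the function $(c-2)/(c+1)^2$ has zero integral by (A2). The function $\omega(c)=(c+1)^2/(c+b)^2$ is non-decreasing. Therefore

$$\int\frac{c-2}{(c+b)^2}\,d\tau=\int\frac{c-2}{(c+1)^2}\,\big(\omega(c)-\omega(2)\big)\,d\tau\ge0 .$$

So $h\ge0$ for both signs, which also means $|h^o|\le h^e$.

The parts of (A1) that are even and odd in $\sigma$ are

$$h^e=\frac14\int\frac{bc+2}{(c+b)^2}\,d\tau=\frac12+\frac14\int\frac{d\tau}{(c+b)^2},\qquad h^o=\frac14\int\frac{c+2b}{(c+b)^2}\,d\tau .\tag{A3}$$

Since $b\ge1$, one has $\frac12\le h^e\le\frac23$, and hence $h\le2h^e\le\frac43$. As $b\to\infty$, $h^e\to\frac12$ and $h^o\to0$. Thus $h$ is continuous away from the origin.

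Finally, let $F=|\cos\beta\,e^{i\zeta}+\sin\beta\,e^{-i\zeta}|$. Then $F^2=1+\sin2\beta\cos2\zeta$, and

$$\int_0^{2\pi}\frac{d\zeta}{2\pi}\,(\partial_\zeta F)^2=\int_0^{2\pi}\frac{d\zeta}{2\pi}\,\frac{\sin^22\beta\,\sin^22\zeta}{1+\sin2\beta\cos2\zeta}=1-|\cos2\beta| .\tag{A4}$$

## References

1) Lodder J.J., hep-ph/9606306.

2) Jackiw R., Johnson K., Phys. Rev. **D8** (1973) 2386; Cornwall J.M., Norton R.E., Phys. Rev. **D8** (1973) 3338.

3) Pagels H., Stokar S., Phys. Rev. **D20** (1979) 2947.

4) Miransky V.A., Tanabashi M., Yamawaki K., Phys. Lett. **B221** (1989) 177; Bardeen W.A., Hill C.T., Lindner M., Phys. Rev. **D41** (1990) 1647.

5) Blumhofer A., Lindner M., Nucl. Phys. **B407** (1993) 173.

6) Beneš P., arXiv:1402.5055.

7) Veltman M., Nucl. Phys. **B123** (1977) 89.

8) Einhorn M.B., Jones D.R.T., Veltman M., Nucl. Phys. **B191** (1981) 146.

9) Bertolini S., Sirlin A., Phys. Lett. **B257** (1991) 179; Gates E., Terning J., Phys. Rev. Lett. **67** (1991) 1840.

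10) Lavoura L., Silva J.P., Phys. Rev. **D47** (1993) 2046.

11) Albergaria F., Jurčiukonis D., Lavoura L., arXiv:2312.09099.

12) Bhatia R., *Matrix Analysis*, Springer (1997), chapter V.

13) Appelquist T., Carazzone J., Phys. Rev. **D11** (1975) 2856.

14) Grenander U., Szegő G., *Toeplitz Forms and Their Applications*, University of California Press (1958); Bédos E., Expo. Math. **15** (1997) 193.

15) ATLAS Collaboration, Phys. Lett. **B716** (2012) 1; CMS Collaboration, Phys. Lett. **B716** (2012) 30.
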